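\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\operatorname{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Lie}{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{org}{Organization of the article}

\begin{document}
\title{A short proof of the tenseness of Riemannian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nozawa and Royo Prieto proved that a manifold with a transversally complete
Riemannian foliation of dimension one carries a metric for which the mean
curvature form is basic and closed. We give a shorter and more elementary proof.
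The leaves are parametrized by a $1$-form that is closed on each leaf closure of
the frame bundle, and the non-basic part of the mean curvature is then removed
by tilting the orthogonal complement. The only structure theorem we quote is
Molino's, which says that these leaf closures are the fibers of a submersion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A foliation is \emph{tense} if its mean curvature form $\kappa$ is basic for
some Riemannian metric, and \emph{strongly tense} if $\kappa$ can be made both
basic and closed. Dom\'inguez~\cite{Dom} established tenseness for all
Riemannian foliations of closed manifolds. He built on work of Masa~\cite{Masa}
and \'Alvarez L\'opez~\cite{Alv}, and on Sarkaria's smoothing
operator~\cite{Sar}. For leaves of dimension one, Nozawa and Royo
Prieto~\cite{NR} found a geometric proof that also works on non-compact
manifolds. Nozawa~\cite{Noz} has since treated complete Riemannian foliations of
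all dimensions, using duality for Haefliger cohomology and a transverse version
of the smoothing operator.

\subsection{Main result}
The purpose of this article is to give a simpler proof of the following theorem.
Neither compactness nor orientability is assumed.

\begin{theorem}[{Nozawa--Royo Prieto \cite[Theorem~1.2]{NR}}]\label{thm:main}
Let $\F$ be a transversally complete Riemannian foliation of dimension one on a
connected manifold $M$. Then $M$ has a bundle-like metric for which the mean
curvature form of $\F$ is basic and closed.
\end{theorem}

The idea is as follows. If $X$ is a unit vector field along the leaves and $Y$
is a foliate vector field orthogonal to them, then $[Y,X]=\kappa(Y)X$. Tilting
$Y$ to $Y+fX$ changes $\kappa(Y)$ into $\kappa(Y)-Xf$. So we have to solve
\[
\kappa(Y)=c+Xf\;,\qquad c\text{ basic}\;.
\]
For an arbitrary left-hand side, small denominators make this impossible. But
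suppose that $X$ is normalized by $\theta(X)=1$, where the $1$-form $\theta$ is
closed on every leaf closure. Then the left-hand side is $-(\Lie_Y\theta)(X)$,
the form $\Lie_Y\theta$ is again closed on every leaf closure, and the de Rham
cohomology of a torus provides the solution. Since the conditions on $\theta$
are convex, a partition of unity produces such a form. All this is carried out
on the frame bundle.

\subsection{Relation to earlier work}
The closest earlier proof is that of~\cite{NR}. We keep its framework, which
consists of the frame bundle, Molino's fibration, and a dichotomy between lines
and compact leaf closures. From there, \cite{NR} uses results of
Molino and Sergiescu~\cite{MS} to retract the diffeomorphism group of a linearly
foliated torus onto an affine group. It then reduces the structure group of the
fibration, lifts the orthogonal group action to a taut covering, and builds a
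compatible torus action over which to average. Here two short lemmas,
\ref{lem:theta} and~\ref{lem:equation}, replace all of these steps. The form of
the dichotomy that we need takes one paragraph, and does not use the stability
theorem of \v{Z}ukova quoted in~\cite{NR}. Both proofs need the theorem of Caron
and Carri\`ere~\cite{CC} that the compact leaf closures are tori. It is quoted
in~\cite{NR}, and we prove it in Section~\ref{sec:torus}. A reader who accepts
it may skip that proof.

Several ingredients come from elsewhere. The dichotomy is a variant
of~\cite[Theorem~1.4]{NR}, which extends a lemma of Molino, and we derive it
from a standard recurrence argument that goes back to Gottschalk.
Section~\ref{sec:torus} studies commutators of elements close to the identity,
in the tradition of Bieberbach's theorem (compare Carri\`ere~\cite{Car,Car2}),
and it uses the order of a leaf as in H\"older's theorem on free actions on the
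line. Removing a leafwise exact term by changing the orthogonal complement is a
familiar device~\cite{Hae,Alv,Dom}. Hounnonkpe and Minguzzi~\cite{HM} solve an
equation similar to that of Lemma~\ref{lem:equation}, for forms with
$\iota_Xd\alpha=0$ on compact manifolds, in their work on Cauchy horizons.

\begin{org}
Section~\ref{sec:notions} fixes the terminology and states Molino's theorem.
Section~\ref{sec:dichotomy} introduces the frame bundle and proves the
dichotomy. Section~\ref{sec:torus} describes the compact leaf closures.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
\end{org}

\section{Fundamental notions}\label{sec:notions}

\subsection{Foliations and metrics}
Manifolds are Hausdorff, second countable and without boundary, and all objects
are smooth. A metric $g$ on a foliated manifold $(M,\F)$ is \emph{bundle-like}
if $\F$ is locally given by the fibers of Riemannian submersions. In that case a
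geodesic that starts orthogonally to $\F$ stays orthogonal to $\F$, and it
projects to geodesics of the local quotients~\cite{Rei}.

\begin{definition}[\cite{NR}]
A Riemannian foliation is \emph{transversally complete} if it has a bundle-like
metric whose geodesics orthogonal to the leaves extend to all of $\RR$.
\end{definition}

Suppose that $\dim\F=1$. Let $E$ be a local unit vector field tangent to $\F$,
and let $\chi=g(E,\cdot)$ be the corresponding \emph{characteristic form}. By
Rummler's formula~\cite{Rum}, the mean curvature form is
\begin{equation}\label{eq:rummler}
\kappa=\iota_E\,d\chi\;.
\end{equation}

\subsection{Transverse parallelisms}
Let $\G$ be a foliation. A function or form $\alpha$ is \emph{basic} if
$\iota_X\alpha=0$ and $\Lie_X\alpha=0$ for all vector fields $X$ tangent to
$\G$. A vector field $Y$ is \emph{foliate} if $[Y,X]$ is tangent to $\G$ for all
such $X$; equivalently, its flow preserves $\G$. A basic form evaluated on
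foliate vector fields gives a basic function. A \emph{transverse parallelism} is
a family of foliate vector fields that induces a frame of the normal bundle. The
dual $1$-forms, taken to vanish on $T\G$, are basic.

\begin{theorem}[{Molino \cite[Section~4.5]{Mol}}]\label{thm:molino}
If a foliation of a connected manifold has a transverse parallelism consisting
of complete vector fields, then the closures of its leaves are the fibers of a
submersion onto a manifold.
\end{theorem}

No compactness is required here; see also~\cite[Section~2.2]{LLSS}.

\section{A dichotomy on leaf closures}\label{sec:dichotomy}

\subsection{The frame bundle}
Let $(M,\F)$ be as in Theorem~\ref{thm:main}, of codimension $q$, and fix a
transversally complete bundle-like metric $g$. Let $p\colon P\to M$ be the
bundle of pairs $(o,e)$, where $o$ is an orientation of $T_x\F$ and
$e\colon\RR^q\to(T_x\F)^\perp$ is a linear isometry. It is a principal bundle
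with group $K=\{\pm1\}\times\OO(q)$, where $s=(\epsilon,A)$ acts by
$R_s(o,e)=(\epsilon o,eA)$.

Locally, $P$ submerses onto the orthonormal frame bundle of a local quotient of
$\F$. The fibers of these submersions define a $K$-invariant foliation $\G$ of
dimension one. Since $p_*$ maps $T\G$ isomorphically onto $T\F$, we can orient
$\G$ by $o$. The Levi-Civita connections of the local quotients pull back to a
connection on $P$. For $v\in\RR^q$, let $Y_v$ be the horizontal vector field on
$P$ with $p_*Y_v(o,e)=e(v)$. It satisfies
\begin{equation}\label{eq:Y}
(R_s)_*Y_v=Y_{A^{-1}v}\;.
\end{equation}
The field $Y_v$ is foliate, because it projects to a standard horizontal field
on the frame bundle of each local quotient. It is complete, because its integral
curves are the horizontal lifts of geodesics orthogonal to $\F$.

Let $v$ run over a basis of $\RR^q$, and add the fundamental vector fields of a
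basis of $\mathfrak{o}(q)$. This gives a transverse parallelism of $\G$ by
complete vector fields. Applying Theorem~\ref{thm:molino} to each component of
$P$, we get a submersion
\[
\pi\colon P\longrightarrow W
\]
whose fibers are the leaf closures of $\G$. The basic functions on $P$ are the
functions pulled back from $W$. Foliate vector fields preserve this algebra, so
they project to $W$. For a fiber $N=\pi^{-1}(b)$ we note three consequences.
\begin{enumerate}
\item[(a)] \emph{There is a trivialization $\pi^{-1}(U)\cong U\times N$ over a
neighborhood $U$ of $b$ in which each slice carries the oriented foliation
$\G|_N$.} Indeed, choose members of the parallelism that project to a basis of
$T_bW$. If $\Phi^1,\dots,\Phi^r$ are their flows, use the map
$(t,y)\mapsto\Phi^1_{t_1}\circ\dots\circ\Phi^r_{t_r}(y)$ for small $t\in\RR^r$.
\item[(b)] \emph{The foliation $\G|_N$ has a transverse parallelism.} Take a
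basis of the constant linear combinations of the parallelism whose projections
vanish at $b$.
\item[(c)] \emph{The diffeomorphisms that preserve the oriented foliation $\G$
act transitively on each component of $P$.} Indeed, the flows of the parallelism
and of a complete vector field spanning $T\G$ generate a group with open orbits.
\end{enumerate}

\subsection{Lines and compact fibers}

\begin{lemma}\label{lem:dichotomy}
Either every fiber of $\pi$ is compact, or every fiber is a single leaf
diffeomorphic to $\RR$.
\end{lemma}

\begin{proof}
All fibers are diffeomorphic, by (c) and because $K$ permutes the components of
$P$ transitively. A fiber that is a single leaf is a line or a circle. So let
$N$ be a fiber that is not a single leaf, and let $\phi_t$ be the flow of a
complete vector field spanning $T\G$. An orbit in $N$ is not a closed subset.
Hence, after reversing time if necessary, some point of $N$ has a nonempty
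forward limit set. By (c), every point of $N$ does. These limit sets are closed
unions of leaves, so they all equal $N$.

Let $B$ be a nonempty relatively compact open subset of $N$. Every point of
$\overline B$ visits $B$ at some time $t\ge1$. By compactness, we can take
$t\le T$ for a fixed $T$. The forward orbit of a point of $B$ therefore stays in
the compact set $\phi_{[0,T]}(\overline B)$. Its limit set is $N$, so $N$ is
compact.
\end{proof}

\section{Closed forms on compact leaf closures}\label{sec:torus}

In this section $N$ is a compact fiber of $\pi$, of dimension $k+1$. We prove
the theorem of Caron and Carri\`ere~\cite{CC} in the form that we need.

\begin{proposition}\label{prop:torus}
There are closed $1$-forms $\omega_0,\dots,\omega_k$ on $N$, representing a
basis of $H^1(N;\RR)$, such that $\omega_0$ is positive on $T\G$ and
$\omega_1,\dots,\omega_k$ vanish on $T\G$.
\end{proposition}

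This is clear if $N$ is a circle, so assume $k\ge1$. Every leaf in $N$ is then
a dense line. Let $Z_1,\dots,Z_k$ be a transverse parallelism on $N$, given by
(b). For $v\in\RR^k$ put $Z_v=\sum v_iZ_i$, and let $\psi_v$ be its time-one
map. Fix a point $x\in N$, and order its leaf $L$ by the orientation.

\begin{lemma}\label{lem:commute}
All brackets $[Z_v,Z_w]$ are tangent to $\G$.
\end{lemma}

\begin{proof}
Embed $N$ in a Euclidean space, so that $\psi_v(y)=y+Z_v(y)+O(|v|^2)$ uniformly
in $y$. For a small ball $B$ about $0\in\RR^k$, the maps $\psi_v$ with
$v\in B\setminus\{0\}$ have no fixed points, and $v\mapsto\psi_v(x)$ embeds $B$
as a transversal. Since $L$ is dense, the set
\[
\Gamma=\{v\in B\setminus\{0\}\mid\psi_v(L)=L\}=-\Gamma
\]
is dense in $B$. For $v\in\Gamma$, the map $\psi_v$ restricts to an increasing
homeomorphism of $L$.

Fix $v\in\Gamma$ and put $a=\psi_v$. We claim that $V_w=a_*Z_w-Z_w$ is tangent
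to $\G$ for every $w$. The claim extends by continuity to all $v\in B$, and
differentiating at $v=0$ then proves the lemma.

The claim is the same for $a$ and $a^{-1}$, so we may assume that $a>\id$ on
$L$. Consider the commutators $\sigma_w=\psi_w^{-1}a\,\psi_w\,a^{-1}$. For
$w\in\Gamma$ we have $\psi_w^{-1}a\,\psi_w>\id$ on $L$, and hence
$\sigma_w>a^{-1}$ on $L$. Moreover,
$\sigma_{-w}=\psi_w\,\sigma_w^{-1}\psi_w^{-1}$. So if $\sigma_w$ has no fixed
point, then one of $\sigma_w,\sigma_{-w}$ is less than $\id$ on all of $L$.
Writing $I$ for the arc $[a^{-1}(x),x]$ of $L$, we have shown that
\begin{equation}\label{eq:arc}
\text{if $w\in\Gamma$ and $\sigma_w$ has no fixed point, then
$\sigma_w(x)\in I$ or $\sigma_{-w}(x)\in I$.}
\end{equation}

Suppose that the claim fails for a unit vector $w_0$. Modulo $T\G$, the foliate
field $V_{w_0}$ is a combination of the $Z_i$ with basic, hence constant,
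coefficients. So it is nowhere tangent to $\G$. Choose $w_n\in\Gamma$ with
$w_n\to0$ and $w_n/|w_n|\to w_0$. Since $\sigma_w(y)=y+V_w(y)+O(|w|^2)$, we have
\[
\frac{\sigma_{\pm w_n}(y)-y}{|w_n|}\longrightarrow\pm V_{w_0}(y)
\qquad\text{uniformly in }y\in N\;.
\]
Thus $\sigma_{w_n}$ has no fixed point for large $n$. By~\eqref{eq:arc}, there
are points of $I$ that approach $x$ from one of the directions
$\pm V_{w_0}(x)$. But $I$ is a compact embedded arc, so this direction is
tangent to $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Let $\omega_1,\dots,\omega_k$ be the basic forms dual to $Z_1,\dots,Z_k$. They
are closed by Lemma~\ref{lem:commute}. On the universal cover, let
$D\colon\widetilde N\to\RR^k$ be a primitive of $(\omega_1,\dots,\omega_k)$ that
vanishes at a lift of $x$. Let $\per\colon\pi_1N\to\RR^k$ be the period
homomorphism. The time-one maps $\widetilde\psi_v$ of the lifted fields satisfy
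$D\circ\widetilde\psi_v=D+v$, so $(v,y)\mapsto\widetilde\psi_v(y)$ is a
diffeomorphism $\RR^k\times D^{-1}(0)\to\widetilde N$. The fibers of $D$ are
therefore connected, and so they are the lifted leaves. The preimage of the
dense leaf $L$ is $D^{-1}(\per(\pi_1N))$. Hence $\per(\pi_1N)$ is dense in
$\RR^k$, and it contains a lattice $\Lambda$.

On the covering $N'=\widetilde N/\per^{-1}(\Lambda)$ of $N$, the map $D$ induces
a submersion onto the torus $\RR^k/\Lambda$. Each fiber is a single leaf, which
is a line because it covers a leaf of $N$. The lifted flow of a positive vector
field spanning $T\G|_N$ thus makes $N'$ a principal $\RR$-bundle. Such a bundle
is trivial, so $N'=(\RR^k/\Lambda)\times\RR$, and the last coordinate $t$
parametrizes the oriented leaves. Since $N$ is compact, the set $\{|t|<T\}$ maps
onto $N$ for some $T$. Take a compactly supported function $\rho\ge0$ on $\RR$
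that is positive on $(-T,T)$. The closed form $\rho(t)\,dt$ has compact support
in $N'$, so its sum over the sheets of $N'\to N$ is locally finite. This sum is
a closed form $\omega_0$ on $N$ that is positive on $T\G$.

Now $\omega_0,\dots,\omega_k$ is a closed coframe on the compact connected
manifold $N$. The dual vector fields commute, and their flows identify $N$ with
the quotient of $\RR^{k+1}$ by a lattice, with $\omega_i=dx_i$. So the
$\omega_i$ represent a basis of $H^1(N;\RR)$.
\end{proof}

\section{Construction of a strongly tense metric}\label{sec:proof}

\subsection{Fiberwise closed forms}
Call a $1$-form on $P$ \emph{fiberwise closed} if its restriction to every fiber
of $\pi$ is closed. These forms are a module over the basic functions. A
diffeomorphism that preserves $\G$ permutes the leaf closures, so it preserves
this module. In particular, the module is invariant under $K$ and under the Lie
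derivatives $\Lie_{Y_v}$.

\begin{lemma}\label{lem:theta}
There is a fiberwise closed $1$-form $\theta$ on $P$ that is positive on $T\G$
and satisfies $R_s^*\theta=\epsilon\theta$ for all $s=(\epsilon,A)\in K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:torus}, each fiber $N$
has a closed $1$-form that is positive on $T\G$. Pull it back to a
trivialization $U\times N$ as in (a). A partition of unity on $W$ glues these
forms to a fiberwise closed form $\theta_0$ that is positive on $T\G$. Each
$\epsilon R_s^*\theta_0$ has the same two properties, and we let $\theta$ be
their average over $K$.
\end{proof}

Let $X$ be the vector field tangent to $\G$ with $\theta(X)=1$. Then
\begin{equation}\label{eq:X}
(R_s)_*X=\epsilon X\;.
\end{equation}

\begin{lemma}\label{lem:equation}
For every fiberwise closed $1$-form $\alpha$, there are smooth functions $c$ and
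$f$ on $P$, with $c$ basic, such that
\[
\alpha(X)=c+Xf\;.
\]
If the fibers of $\pi$ are lines, we can take $c=0$.
\end{lemma}

\begin{proof}
Since $X$ commutes with multiplication by basic functions, a partition of unity
on $W$ glues local solutions. So we may work on a trivialization $U\times N$.
Fix $y_0\in N$. If $N$ is a line, let $f(b,y)$ be the integral of $\alpha$ along
the fiber from $(b,y_0)$ to $(b,y)$.

If $N$ is compact, Proposition~\ref{prop:torus} gives a unique decomposition
\[
\alpha|_{\{b\}\times N}=\sum_{i=0}^k a_i(b)\,\omega_i+d\bigl(h(b,\cdot)\bigr)\;,
\qquad h(b,y_0)=0\;.
\]
The $a_i$ are smooth, since they are determined by integrals of $\alpha$ over
fixed loops in $N$. Then $h$ is smooth too, since it is obtained by integrating
along paths from $y_0$. Decompose $\theta$ in the same way, with data $a_i'$ and
$h'$. Evaluating both forms on $X$ gives
\[
\alpha(X)=a_0\,\omega_0(X)+Xh\;,\qquad 1=a_0'\,\omega_0(X)+Xh'\;.
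\]
At a maximum point of $h'(b,\cdot)$, the second equation shows that
$a_0'(b)\neq0$. So we can take $c=a_0/a_0'$ and $f=h-ch'$.
\end{proof}

\subsection{Tilting the orthogonal complement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the $Y_v$ are foliate, there is a map $u\colon P\to\RR^q$ with
$[Y_v,X]=\langle u,v\rangle X$. Differentiating $\theta(X)=1$ along $Y_v$ gives
\[
\langle u,v\rangle=-(\Lie_{Y_v}\theta)(X)\;,
\]
and $\Lie_{Y_v}\theta$ is fiberwise closed. We apply Lemma~\ref{lem:equation} to
each component of $u$, and obtain $c,f\colon P\to\RR^q$ such that
\begin{equation}\label{eq:u}
u=c+Xf\;,\qquad c\text{ basic}\;,
\end{equation}
with $c=0$ if the fibers are lines. By~\eqref{eq:Y} and~\eqref{eq:X} we have
$A(u\circ R_s)=u$, and the pair
$\bigl(A(c\circ R_s),\,\epsilon A(f\circ R_s)\bigr)$ solves~\eqref{eq:u} as
well. After averaging these pairs over $K$, we may assume that
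$f\circ R_s=\epsilon A^{-1}f$. The foliate vector fields
$Y_v'=Y_v+\langle f,v\rangle X$ then satisfy
\begin{equation}\label{eq:Yprime}
(R_s)_*Y'_v=Y'_{A^{-1}v}\;,\qquad [Y'_v,X]=c_vX\;,\quad
\text{where } c_v=\langle c,v\rangle\;.
\end{equation}

Each $z\in P$ gives a linear isomorphism
\[
\RR\times\RR^q\longrightarrow T_{p(z)}M\;,\qquad
(t,v)\longmapsto p_*\bigl(tX(z)+Y'_v(z)\bigr)\;.
\]
By~\eqref{eq:X} and~\eqref{eq:Yprime}, moving $z$ within a fiber of $p$ changes
this isomorphism by an orthogonal transformation of $\RR\times\RR^q$. So there
is a metric $g'$ on $M$ for which all these isomorphisms are isometries. It
induces the same metric as $g$ on $TM/T\F$, hence it is bundle-like. Let
$\kappa$ be its mean curvature form.

\emph{The form $\kappa$ is basic.} The $1$-form $\chi=g'(p_*X,p_*\,\cdot\,)$ on
$P$ is locally the pull-back of a characteristic form. It satisfies $\chi(X)=1$
and $\chi(Y'_v)=0$. By~\eqref{eq:rummler}, we have
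$p^*\kappa=\iota_Xd\chi=\Lie_X\chi$, and so
\[
(p^*\kappa)(Y'_v)=d\chi(X,Y'_v)=\chi([Y'_v,X])=c_v\;.
\]
Also, $p^*\kappa$ vanishes on $X$ and on the fundamental vector fields. It is
therefore a combination, with basic coefficients, of the forms dual to the
transverse parallelism. Thus $p^*\kappa$ is basic, and so is $\kappa$.

\emph{The form $\kappa$ is closed.} If the fibers of $\pi$ are lines, then
$\kappa=0$. Otherwise they are compact. From $p^*d\kappa=\Lie_Xd\chi$
and~\eqref{eq:Yprime} we get
\begin{align*}
(p^*d\kappa)(Y'_v,Y'_w)
&=X\bigl(d\chi(Y'_v,Y'_w)\bigr)+c_v\,d\chi(X,Y'_w)+c_w\,d\chi(Y'_v,X)\\
&=X\bigl(d\chi(Y'_v,Y'_w)\bigr)\;.
\end{align*}
The left-hand side is a basic function, so it is constant on each fiber of
$\pi$. The right-hand side vanishes where $d\chi(Y'_v,Y'_w)$ attains its maximum
on that fiber. Hence both sides are zero. The basic form $d\kappa$ thus vanishes
on a complement of $T\F$, and so $d\kappa=0$.
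\end{proof}

\begin{thebibliography}{99}

\bibitem{Alv} J.~A. \'Alvarez L\'opez, \emph{The basic component of the mean
curvature of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{10} (1992),
179--194.

\bibitem{CC} P. Caron and Y. Carri\`ere, \emph{Flots transversalement de Lie
$\RR^n$, flots transversalement de Lie minimaux}, C. R. Acad. Sci. Paris
\textbf{291} (1980), 477--478.

\bibitem{Car} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116}
(1984), 31--52.

\bibitem{Car2} Y. Carri\`ere, \emph{Variations sur les flots riemanniens},
S\'emin. Th\'eor. Spectr. G\'eom. \textbf{5} (1986--1987), 43--55.

\bibitem{Dom} D. Dom\'inguez, \emph{Finiteness and tenseness theorems for
Riemannian foliations}, Amer. J. Math. \textbf{120} (1998), 1237--1276.

\bibitem{Hae} A. Haefliger, \emph{Some remarks on foliations with minimal
leaves}, J. Differential Geom. \textbf{15} (1980), 269--284.

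\bibitem{HM} R.~A. Hounnonkpe and E. Minguzzi, \emph{Compact Cauchy horizons
admit constant surface gravity}, arXiv:2506.20004.

\bibitem{LLSS} Y. Lin, Y. Loizides, R. Sjamaar and Y. Song, \emph{Riemannian
foliations and geometric quantization}, arXiv:2209.13766.

\bibitem{Masa} X. Masa, \emph{Duality and minimality in Riemannian foliations},
Comment. Math. Helv. \textbf{67} (1992), 17--27.

\bibitem{Mol} P. Molino, \emph{Riemannian Foliations}, Progress in Mathematics,
vol.~73, Birkh\"auser, Boston, 1988.

\bibitem{MS} P. Molino and V. Sergiescu, \emph{Deux remarques sur les flots
riemanniens}, Manuscripta Math. \textbf{51} (1985), 145--161.

\bibitem{Noz} H. Nozawa, \emph{Haefliger cohomology of complete Riemannian
foliations}, arXiv:1209.3817.

\bibitem{NR} H. Nozawa and J.~I. Royo Prieto, \emph{Tenseness of Riemannian
flows}, Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), 1419--1439;
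arXiv:1206.4965.

\bibitem{Rei} B.~L. Reinhart, \emph{Foliated manifolds with bundle-like
metrics}, Ann. of Math. (2) \textbf{69} (1959), 119--132.

\bibitem{Rum} H. Rummler, \emph{Quelques notions simples en g\'eom\'etrie
riemannienne et leurs applications aux feuilletages compacts}, Comment. Math.
Helv. \textbf{54} (1979), 224--239.

\bibitem{Sar} K.~S. Sarkaria, \emph{A finiteness theorem for foliated
manifolds}, J. Math. Soc. Japan \textbf{30} (1978), 687--696.

\end{thebibliography}

\end{document}
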